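\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\lhol}{\mathcal{SH}_L}
\newcommand{\rhol}{\mathcal{SH}_R}
\newcommand{\intrin}{\mathcal{N}}
\newcommand{\boundOP}{\mathcal{B}}
\newcommand{\closOP}{\mathcal{K}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cl}{\operatorname{cl}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

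\title{The $S$-functional calculus for closed operators\\ via a remainder theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gantner showed that a Cauchy integral defines the $S$-functional calculus for every closed quaternionic or Clifford operator $T$ with nonempty $S$-resolvent set. This set need not contain a real point, and the domains of the functions need not be connected.

We give a short, self-contained proof in the same generality. It rests on one fact: for intrinsic $f$, the operator $f(T)$ is the unique remainder left when $f(z)$ is divided by $z-T$. Existence follows from the scalar Cauchy formula and uniqueness from Liouville's theorem. Independence of the contour, the product rule, the spectral mapping theorem and the composition rule then take a few lines each. The proof uses no $S$-resolvent equation, no slice Cauchy formula, no double integral and no result about the complex Riesz--Dunford calculus.
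\end{abstract}

\section{Introduction}

Interest in quaternionic linear operators goes back to the work of Birkhoff and von Neumann on the foundations of quantum mechanics \cite{BvN}. Their spectral theory is now built on the $S$-spectrum $\sigma_S(T)$, the set of those $s$ for which $T^2-2\operatorname{Re}(s)T+|s|^2$ has no bounded inverse. The associated $S$-functional calculus assigns an operator $f(T)$ to each function $f$ that is slice hyperholomorphic near this set. Through Clifford algebras it also covers tuples of noncommuting operators, see \cite{CSS}.

Unbounded operators were first treated by passing to $(T-a)^{-1}$, which requires a real point $a$ outside $\sigma_S(T)$. Gantner \cite{G} removed this hypothesis. Following Taylor's treatment of complex operators \cite{T}, he took the formula
\begin{equation}\label{intro}
f(T)=f(\infty)+\frac1{2\pi}\int_{\partial(U\cap\C_I)}S_L^{-1}(s,T)\,ds_I\,f(s)
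\end{equation}
and its right-handed analogue as definitions. His main result is that they give a functional calculus as soon as the $S$-resolvent set is nonempty: the integral does not depend on $U$ or $I$, and the product rule, the rules for polynomials, the spectral mapping theorem and the composition rule all hold. His proof works inside slice function theory. It uses the slice hyperholomorphicity of the $S$-resolvents, the slice Cauchy formula for operator-valued functions, and the $S$-resolvent equation of \cite{ACGS}, which splits $f(T)g(T)$ into four double integrals.

Later work shortened the route by reducing to complex operators. Gantner \cite{G2} identified the intrinsic quaternionic calculus with the Riesz--Dunford calculus on a complex slice. Vasilescu \cite{V1,V2} obtained the calculus of bounded quaternionic and Clifford operators by complexification. Huo, Sabadini and Xu \cite{HSX} transfer the complex calculus to both settings; for unbounded operators their Theorem~4.9 assumes a real resolvent point. Such a reduction relies on the complex calculus for the analysis. The standard construction of that calculus deforms contours and evaluates double integrals over nested contours, once for products and once for compositions, and needs a further step for unbounded operators \cite[VII.3, VII.9]{DS}.

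In this paper we replace that analysis by the identity
\begin{equation}\label{introdiv}
f(z)=f(T)+(z-T)H(z),
\end{equation}
where $z$ is a complex variable and $H$ is holomorphic near the spectrum and vanishes at infinity. It is verified in one line, and by Liouville's theorem it determines $f(T)$. Hence the contour is irrelevant. Combining the identities for $f$ and $g$ gives the product rule. Evaluating at a spectral point gives the harder half of the spectral mapping theorem. Substituting one identity into another gives the composition rule. Apart from the scalar Cauchy formula, removable singularities and Liouville's theorem, we need only the Neumann series and the closed graph theorem.

The theorems below are Gantner's. In the numbering of the preprint of \cite{G}, our Theorem~\ref{welldef} is his Theorems 3.5 and 3.12, Theorem~\ref{product} is his Theorem 4.2, Theorem~\ref{poly} is his Lemmas 4.3 and 4.4, Theorems~\ref{specmap} and \ref{comp} are his Theorems 5.2 and 5.4, and Theorem~\ref{proj} is his Theorem 6.7.

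Several ingredients are also known, although we prove them here. The factorization in Lemma~\ref{resolvent} and the reflection argument in Theorem~\ref{welldef} appear in \cite{V1,HSX}, and \cite{HSX} also uses the standard splitting into intrinsic components. The hexagons in Lemma~\ref{domain} come from \cite{T,G}. Reading $f(T)$ as a remainder is an old idea in the complex theory. For matrix polynomials it is the generalized B\'ezout theorem \cite[Chapter~IV]{Gm}, and it underlies the sheaf model of an operator \cite{EP}; see also \cite{Al}. Our contribution is to formulate this division on the Riemann sphere, so that it covers bounded and unbounded operators at once, and to derive the $S$-functional calculus from it.

\section{Preliminary results}

Either $\F=\F_0=\HH$, or $\F$ is the Clifford algebra $\R_n$ and $\F_0=\R^{n+1}$ is its space of paravectors. We write $(e_A)$ for the standard real basis of $\F$ and $\Sph$ for the set of $I\in\F_0$ with $\operatorname{Re}I=0$ and $|I|=1$. For $I\in\Sph$ we have $I^2=-1$, so
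\[
z=x+iy\longmapsto z_I:=x+Iy
\]
is an isomorphism of real algebras from $\C$ onto a plane $\C_I\subset\F_0$, which we orient accordingly. These planes cover $\F_0$. Let $\Ch=\C\cup\{\infty\}$ and $\infty_I=\infty$. A set $D\subset\Ch$ is \emph{symmetric} if it is invariant under conjugation. The \emph{axially symmetric} sets are the sets $[D]:=\{z_I:z\in D,\ I\in\Sph\}$ with $D$ symmetric.

\subsection{Slice hyperholomorphic functions and their components}

\begin{definition}
Let $D\subset\C$ be open and symmetric, not necessarily connected. Let $\alpha,\beta:D\to\F$ be real differentiable with
\[
\alpha(\bar z)=\alpha(z),\qquad\beta(\bar z)=-\beta(z),\qquad
\partial_x\alpha=\partial_y\beta,\qquad\partial_y\alpha=-\partial_x\beta .
\]
The function $f(z_I)=\alpha(z)+I\beta(z)$ on $[D]$ is called \emph{left slice hyperholomorphic}, and the function $f(z_I)=\alpha(z)+\beta(z)I$ \emph{right slice hyperholomorphic}. It is \emph{intrinsic} if $\alpha$ and $\beta$ are real-valued. It is slice hyperholomorphic \emph{at infinity} if $D$ contains the exterior of a disc and $f(\infty):=\lim_{s\to\infty}f(s)$ exists in $\F$.

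For an axially symmetric set $K\subset\F_0\cup\{\infty\}$, the left, right and intrinsic functions defined near $K$ form the classes $\lhol(K)$, $\rhol(K)$ and $\intrin(K)$.
\end{definition}

We identify an intrinsic function $f$ with the holomorphic function $\alpha+i\beta$ on $D$. Then
\begin{equation}\label{stem}
f(\bar z)=\overline{f(z)}\qquad\text{and}\qquad f(z_I)=f(z)_I ,
\end{equation}
so the identification respects sums, products and compositions. For a general left or right function, expanding $\alpha$ and $\beta$ in the basis $(e_A)$ gives
\begin{equation}\label{split}
f=\sum_Af_Ae_A\qquad\text{resp.}\qquad f=\sum_Ae_Af_A,\qquad f_A\text{ intrinsic}.
\end{equation}
If $f(\infty)$ exists, then $\alpha(z)=\frac12(f(z_I)+f(\bar z_I))\to f(\infty)$ and hence $\beta(z)\to0$ as $z\to\infty$. Each $f_A$ then has a real limit at $\infty$ and is therefore holomorphic there.

\subsection{The $S$-resolvent operators and the complex resolvent}

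Let $V$ be a two-sided Banach module over $\F$. We write $\closOP(V)$ for the closed right linear operators on $V$, which need not be densely defined or of paravector type. We write $\boundOP(V)$ for those with domain $V$, and call them \emph{bounded}. A scalar $a\in\F$ is identified with the operator $v\mapsto av$ in $\boundOP(V)$.

\begin{definition}
For $T\in\closOP(V)$ and $s\in\F_0$ let $\Q_s(T)=T^2-2\operatorname{Re}(s)T+|s|^2$ on $\dom(T^2)$. The \emph{$S$-resolvent set} $\rho_S(T)$ consists of those $s$ for which $\Q_s(T)$ has an inverse in $\boundOP(V)$. For such $s$ put
\[
S_L^{-1}(s,T)=\Q_s(T)^{-1}\bar s-T\Q_s(T)^{-1},\qquad
S_R^{-1}(s,T)=\bar s\,\Q_s(T)^{-1}-T\Q_s(T)^{-1}.
\]
The \emph{$S$-spectrum} is $\sigma_S(T)=\F_0\setminus\rho_S(T)$. The \emph{extended $S$-spectrum} $\sigma_{SX}(T)$ is $\sigma_S(T)$ if $T$ is bounded and $\sigma_S(T)\cup\{\infty\}$ if not.
\end{definition}

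Let $X=V\oplus iV$ be the complexification of the real Banach space $V$, and let $\LL$ be the algebra of bounded complex linear operators on $X$. An operator on $V$ acts on $X$ componentwise, and we keep its name. For $T\in\closOP(V)$ let $\rho(T)$, $\sigma(T)$ and $R(z)=(z-T)^{-1}$ be the ordinary resolvent set, spectrum and resolvent of $T$ on $X$. Let $\Sigma=\Sigma(T)$ be $\sigma(T)$ if $T$ is bounded and $\sigma(T)\cup\{\infty\}$ if not. By the Neumann series, $\Sigma$ is closed in $\Ch$ and
\begin{equation}\label{neumann}
R\text{ is holomorphic on }\Ch\setminus\Sigma,\text{ with }R(\infty)=0\text{ if }\infty\notin\Sigma .
\end{equation}
Since $T$ commutes with the conjugation $u+iv\mapsto u-iv$ of $X$, the sets $\rho(T)$ and $\Sigma$ are symmetric.

\begin{lemma}\label{resolvent}
If $T\in\closOP(V)$, then $\rho_S(T)=[\rho(T)]$, and so $\sigma_{SX}(T)=[\Sigma]$. There are continuous functions $R_0,R_1:\rho(T)\to\boundOP(V)$ with $R_0(\bar z)=R_0(z)$ and $R_1(\bar z)=-R_1(z)$ such that, for all $I\in\Sph$,
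\[
R(z)=R_0(z)+iR_1(z),\quad S_L^{-1}(z_I,T)=R_0(z)+R_1(z)I,\quad S_R^{-1}(z_I,T)=R_0(z)+IR_1(z).
\]
\end{lemma}

\begin{proof}
Let $z=x+iy$. The operator $Q=\Q_{z_I}(T)$ does not depend on $I$, and it has a bounded inverse on $V$ if and only if it has one on $X$. On $X$ we have, with equality of domains,
\[
Q=(z-T)(\bar z-T)=(\bar z-T)(z-T).
\]
If $z\in\rho(T)$, then $Q^{-1}=R(\bar z)R(z)$ is bounded. Conversely, let $Q$ be invertible. The first factorization shows that $z-T$ is surjective. The second shows that it is injective, because $\ker(z-T)\subset\dom(T^2)$. Hence $z\in\rho(T)$ and $R(z)=(\bar z-T)Q^{-1}$. The three formulas therefore hold with $R_0(z)=(x-T)Q^{-1}$ and $R_1(z)=-yQ^{-1}$. These functions are continuous because $R$ is.
\end{proof}

\begin{remark}
A paravector operator $T=T_0+\sum_jT_je_j$ with closed components and $\rho_S(T)\ne\emptyset$ is automatically closed. Indeed, each $T_jQ^{-1}$ is bounded by the closed graph theorem, so the inverse $(\bar z-T)Q^{-1}$ of $z-T$ is bounded. Thus all operators admitted in \cite{G} are covered.
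\end{remark}

\section{The $S$-functional calculus as a remainder}

For the rest of the paper, $T\in\closOP(V)$ and $\rho_S(T)\neq\emptyset$. By Lemma~\ref{resolvent}, $\rho(T)\ne\emptyset$.

\subsection{Cauchy domains}

A \emph{Cauchy domain} is an open set $\Omega\subset\C$ that has finitely many components, with disjoint closures, and whose boundary is a nonempty finite union of disjoint piecewise $C^1$ Jordan curves. We orient $\partial\Omega$ so that $\Omega$ lies on its left. A \emph{slice Cauchy domain} is a set $[\Omega]$, where $\Omega$ is a symmetric Cauchy domain.

\begin{lemma}\label{domain}
If $D\subset\Ch$ is open and contains $\sigma(T)\cup\{\infty\}$, then there is a symmetric unbounded Cauchy domain $\Omega$ with $\sigma(T)\subset\Omega$ and $\cl\Omega\subset D$.
\end{lemma}

\begin{proof}
Choose a nonempty symmetric compact set $K$ with $\C\setminus D\subset K\subset\rho(T)$. Tile $\C$ symmetrically by congruent closed regular hexagons, so small that the union $W$ of the finitely many tiles meeting $K$ lies in $\rho(T)$. Then $K$ lies in the interior of $W$. Each vertex belongs to three tiles, hence to zero or two edges of $\partial W$. So $\partial W$ consists of disjoint simple closed polygons, each with $W$ along exactly one side, and $\Omega=\C\setminus W$ is as required.
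\end{proof}

We need two facts about an unbounded Cauchy domain $\Omega\supset\sigma(T)$. The first is the classical Cauchy formula: if $f$ is a complex function holomorphic near $\cl\Omega\cup\{\infty\}$, then
\begin{equation}\label{cauchy}
\frac1{2\pi i}\int_{\partial\Omega}\frac{f(\zeta)}{\zeta-z}\,d\zeta=f(z)-f(\infty),\qquad z\in\Omega .
\end{equation}
The second concerns $C=\int_{\partial\Omega}\varphi(\zeta)R(\zeta)\,d\zeta$, where $\varphi:\partial\Omega\to\C$ is continuous. The operator $TR(\zeta)=\zeta R(\zeta)-1$ depends continuously on $\zeta$ and equals $R(\zeta)T$ on $\dom(T)$. Since $T$ is closed, passing to the limit in Riemann sums gives
\begin{equation}\label{inside}
\ran C\subset\dom(T),\qquad TC=\int_{\partial\Omega}\varphi(\zeta)\bigl(\zeta R(\zeta)-1\bigr)\,d\zeta,\qquad TC=CT\ \text{ on }\dom(T).
\end{equation}

\subsection{Division by $z-T$}

We regard complex functions and constant operators as $\LL$-valued functions.

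\begin{definition}
Let $F$ and $G$ be $\LL$-valued functions defined near $\Sigma$. We write $F\equiv G$ if there are an open set $N\supset\Sigma$ in $\Ch$ and a holomorphic function $H:N\to\LL$, with $H(\infty)=0$ if $\infty\in N$, such that
\[
\ran H(z)\subset\dom(T)\quad\text{and}\quad F(z)-G(z)=(z-T)H(z)\qquad\text{for }z\in N\cap\C .
\]
We call $H$ a \emph{quotient}.
\end{definition}

Quotients can be added and subtracted, so $\equiv$ is an equivalence relation that respects sums. Replacing $H$ by $HK$ shows that
\begin{equation}\label{ideal}
F\equiv G\ \Longrightarrow\ FK\equiv GK\qquad\text{for every $\LL$-valued $K$ holomorphic near }\Sigma .
\end{equation}

\begin{lemma}[Remainder theorem]\label{remainder}
For every complex function $f$ holomorphic near $\Sigma$ there is exactly one operator $f[T]\in\LL$ with $f\equiv f[T]$. If $\Omega\supset\sigma(T)$ is any unbounded Cauchy domain such that $f$ is holomorphic near $\cl\Omega\cup\{\infty\}$, then $f[T]$ and a quotient on $\Omega\cup\{\infty\}$ are given by
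\begin{equation}\label{formulas}
f[T]=f(\infty)+\frac1{2\pi i}\int_{\partial\Omega}f(\zeta)R(\zeta)\,d\zeta,\qquad
H(z)=\frac1{2\pi i}\int_{\partial\Omega}\frac{f(\zeta)}{\zeta-z}R(\zeta)\,d\zeta .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence.} If $f$ is not given near $\infty$, then $T$ is bounded; in this case we restrict $f$ to a bounded neighborhood of $\Sigma$ and set $f=0$ near $\infty$. Now Lemma~\ref{domain} shows that a domain $\Omega$ as in the statement exists. Take any such domain, and let $B$ and $H(z)$ be the two right-hand sides in \eqref{formulas}. The function $H$ is holomorphic on $\Omega\cup\{\infty\}$ and vanishes at $\infty$. For $z\in\Omega$, \eqref{inside} and \eqref{cauchy} give
\[
(z-T)H(z)=\frac1{2\pi i}\int_{\partial\Omega}\Bigl(\frac{f(\zeta)}{\zeta-z}-f(\zeta)R(\zeta)\Bigr)d\zeta=f(z)-B .
\]

\emph{Uniqueness.} Let $C\in\LL$ satisfy $C\equiv0$, with quotient $H$ on $N$. Then $H(z)=R(z)C$ on $N\setminus\Sigma$. By \eqref{neumann}, the functions $H$ on $N$ and $RC$ on $\Ch\setminus\Sigma$ together define a holomorphic function on $\Ch$ that vanishes at $\infty$. By Liouville's theorem it is zero. Thus $R(z)C=0$ on the nonempty set $\rho(T)$, and so $C=0$.
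\end{proof}

By uniqueness, the map $f\mapsto f[T]$ is linear, $1[T]$ is the identity, and $f[T]$ depends only on the values of $f$ near $\Sigma$.

\subsection{The definition of the calculus}

As usual, $ds_I=(-I)\,ds$ on $\C_I$.

\begin{theorem}\label{welldef}
Let $f$ belong to $\lhol(\sigma_S(T)\cup\{\infty\})$ or to $\rhol(\sigma_S(T)\cup\{\infty\})$. There is an unbounded slice Cauchy domain $U\supset\sigma_S(T)$ whose closure lies in the domain of $f$. The operator
\begin{align}
f(T)&:=f(\infty)+\frac1{2\pi}\int_{\partial(U\cap\C_I)}S_L^{-1}(s,T)\,ds_I\,f(s)&&\text{in the left case,}\label{left}\\
f(T)&:=f(\infty)+\frac1{2\pi}\int_{\partial(U\cap\C_I)}f(s)\,ds_I\,S_R^{-1}(s,T)&&\text{in the right case,}\label{right}
\end{align}
belongs to $\boundOP(V)$ and is the same for all such $U$ and all $I\in\Sph$. If $f$ is intrinsic, both formulas give $f[T]$. In general, with the components from \eqref{split},
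\begin{equation}\label{components}
f(T)=\sum_Af_A[T]\,e_A\qquad\text{resp.}\qquad f(T)=\sum_Ae_A\,f_A[T].
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{domain} provides $U$. Fix any such $U=[\Omega]$ and any $I\in\Sph$. The integrands are continuous with values in $\boundOP(V)$, so $f(T)\in\boundOP(V)$.

Let $f$ be intrinsic, and write $\frac1{2\pi i}f(\zeta)\,d\zeta=d\mu+i\,d\nu$ with real measures $\mu,\nu$ on $\partial\Omega$. For $s=\zeta_I$, \eqref{stem} gives $\frac1{2\pi}ds_I\,f(s)=\frac1{2\pi}f(s)\,ds_I=d\mu+I\,d\nu$. By Lemma~\ref{resolvent}, the integral terms in $f[T]$, in \eqref{left} and in \eqref{right} are therefore $Y_0+iY_1$, $Y_0+Y_1I$ and $Y_0+IY_1$, where
\[
Y_0=\int_{\partial\Omega}(R_0\,d\mu-R_1\,d\nu),\qquad Y_1=\int_{\partial\Omega}(R_0\,d\nu+R_1\,d\mu).
\]
Conjugation maps $\partial\Omega$ onto itself and reverses its orientation, and $f(\bar\zeta)=\overline{f(\zeta)}$. Hence $\mu$ is even and $\nu$ is odd under conjugation. Since $R_0$ is even and $R_1$ is odd, $Y_1=0$. So \eqref{left} and \eqref{right} both give $f[T]$.

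For general $f$, inserting \eqref{split} into \eqref{left} or \eqref{right} yields \eqref{components}. By Lemma~\ref{remainder}, the right-hand sides of \eqref{components} depend neither on $U$ nor on $I$.
\end{proof}

\begin{remark}\label{boundedcase}
By \eqref{components}, $f(T)$ depends only on the values of $f$ near $\sigma_{SX}(T)$. If $T$ is bounded, it is thus enough that $f$ be given near $\sigma_S(T)$. Extending $f$ by zero near $\infty$ turns \eqref{left} and \eqref{right} into the usual formulas of the $S$-functional calculus for bounded operators.
\end{remark}

\section{Products and polynomials}

\begin{theorem}[Product rule]\label{product}
Let $K=\sigma_S(T)\cup\{\infty\}$. If $f\in\intrin(K)$ and $g\in\lhol(K)$, or if $f\in\rhol(K)$ and $g\in\intrin(K)$, then $(fg)(T)=f(T)g(T)$.
\end{theorem}

\begin{proof}
First let $f$ and $g$ be any complex functions holomorphic near $\Sigma$. Their values commute with all of $\LL$, so two applications of \eqref{ideal} give
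\[
fg=gf\equiv g[T]\,f=f\,g[T]\equiv f[T]\,g[T].
\]
Since the remainder is unique,
\begin{equation}\label{mult}
(fg)[T]=f[T]\,g[T].
\end{equation}
Now let $f$ be intrinsic and $g$ left slice hyperholomorphic. Then $fg=\sum_A(fg_A)e_A$, and \eqref{components} gives $(fg)(T)=\sum_Af[T]g_A[T]e_A=f(T)g(T)$. In the other case, $(fg)(T)=\sum_Ae_Af_A[T]g[T]=f(T)g(T)$.
\end{proof}

Nonconstant polynomials have a pole at infinity, so they need a statement of their own. We say that $f$ has a zero of order at least $n$ at infinity if $s^nf(s)$ has a finite limit there.

\begin{theorem}\label{poly}
Let $f\in\intrin(\sigma_S(T)\cup\{\infty\})$ and let $P$ be a real polynomial of degree at most $n$.
\begin{enumerate}[(i)]
\item If $v\in\dom(T^n)$, then $f(T)v\in\dom(T^n)$ and $P(T)f(T)v=f(T)P(T)v$.
\item If $f$ has a zero of order at least $n$ at infinity, then $P(T)f(T)=(Pf)(T)$, and $f(T)$ maps $\dom(T^m)$ into $\dom(T^{m+n})$ for every $m\ge0$.
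\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{formulas} and \eqref{inside}, $f(T)$ preserves $\dom(T)$ and commutes with $T$ there. Iteration gives (i).

Suppose that $f(\infty)=0$, and let $g(z)=zf(z)$. Multiplying \eqref{cauchy} by $z$ and letting $z\to\infty$ gives $g(\infty)=-\frac1{2\pi i}\int_{\partial\Omega}f(\zeta)\,d\zeta$. So by \eqref{inside}, $\ran f(T)\subset\dom(T)$ and
\[
Tf(T)=\frac1{2\pi i}\int_{\partial\Omega}f(\zeta)\bigl(\zeta R(\zeta)-1\bigr)\,d\zeta=g(T).
\]
Under the hypothesis of (ii), iteration gives $T^kf(T)=(z^kf)(T)$ on all of $V$ for $k\le n$, whence $P(T)f(T)=(Pf)(T)$. Finally, $T^nf(T)=(z^nf)(T)$ preserves $\dom(T^m)$ by (i), which is the last claim.
\end{proof}

With $\dom(T^\infty)=\bigcap_k\dom(T^k)$, the last claim extends to $m=\infty$ and to $n=\infty$ by taking intersections.

\section{Spectral mapping and composition}

\begin{theorem}[Spectral mapping theorem]\label{specmap}
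If $f\in\intrin(\sigma_S(T)\cup\{\infty\})$, then $\sigma_S(f(T))=f(\sigma_{SX}(T))$.
\end{theorem}

\begin{proof}
Let $B=f(T)=f[T]$. By Lemma~\ref{resolvent} and \eqref{stem}, the two sets are $[\sigma(B)]$ and $[f(\Sigma)]$. It is therefore enough to show that
\begin{equation}\label{smt}
\sigma(B)=f(\Sigma).
\end{equation}
If $\lambda\in\C\setminus f(\Sigma)$, then $g=1/(\lambda-f)$ is holomorphic near $\Sigma$, and $g[T]$ is a two-sided inverse of $\lambda-B$ by \eqref{mult}.

Conversely, let $z\in\Sigma$ and suppose that $f(z)-B$ is bijective. If $z\neq\infty$, then with $H$ from \eqref{formulas} this operator equals $(z-T)H(z)$ on $X$, and by \eqref{inside} it equals $H(z)(z-T)$ on $\dom(T)$. So $z-T$ is surjective and injective, contrary to $z\in\Sigma$. If $z=\infty$, then $\ran(f(\infty)-B)\subset\dom(T)$ by \eqref{formulas} and \eqref{inside}. So $T$ is everywhere defined, hence bounded, contrary to $\infty\in\Sigma$.
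\end{proof}

In the next theorem, functions of bounded operators are understood as in Remark~\ref{boundedcase}.

\begin{theorem}[Composition rule]\label{comp}
If $f\in\intrin(\sigma_S(T)\cup\{\infty\})$ and $g$ belongs to $\lhol(f(\sigma_{SX}(T)))$ or to $\rhol(f(\sigma_{SX}(T)))$, then $(g\circ f)(T)=g(f(T))$.
\end{theorem}

\begin{proof}
The components of $g\circ f$ are the functions $g_A\circ f$, so by \eqref{components} we may assume that $g$ is intrinsic. Lemma~\ref{remainder}, applied to the bounded operator $B=f(T)$, gives
\[
g(w)-g(B)=(w-B)K(w)
\]
near $\sigma(B)$, with $K$ holomorphic. By \eqref{smt} we may substitute $w=f(z)$ for $z$ near $\Sigma$. Since $f-B\equiv0$, \eqref{ideal} yields
\[
g\circ f-g(B)=(f-B)(K\circ f)\equiv0 .
\]
Thus $g(B)$ is the remainder of $g\circ f$.
\end{proof}

\section{Spectral projections}

A \emph{spectral set} is an axially symmetric subset $\sigma$ of $\sigma_{SX}(T)$ that is relatively open and closed. Its complement $\sigma'$ in $\sigma_{SX}(T)$ is also a spectral set. Let $\chi_\sigma$ be an intrinsic function equal to $1$ near $\sigma$ and to $0$ near $\sigma'$; if $T$ is bounded, let it also vanish near $\infty$. Put $E_\sigma=\chi_\sigma(T)$ and $V_\sigma=E_\sigma V$, and let $T_\sigma$ be the restriction of $T$ to $\dom(T)\cap V_\sigma$.

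A point $s\in\sigma_S(T)$ lies in the \emph{point} $S$-spectrum if $\Q_s(T)$ is not injective. Otherwise it lies in the \emph{continuous} or the \emph{residual} $S$-spectrum, according as $\ran\Q_s(T)$ is dense or not.

\begin{theorem}\label{proj}
The operators $E_\sigma$ and $E_{\sigma'}$ are complementary projections, $T=T_\sigma\oplus T_{\sigma'}$ on $V_\sigma\oplus V_{\sigma'}$, and $\sigma_{SX}(T_\sigma)=\sigma$. The point, continuous and residual $S$-spectra of $T_\sigma$ are the intersections of those of $T$ with $\sigma$. If $\infty\notin\sigma$, then $V_\sigma\subset\dom(T^\infty)$ and $T_\sigma$ is bounded.
\end{theorem}

\begin{proof}
Near $\sigma_{SX}(T)$ we have $\chi_\sigma^2=\chi_\sigma$ and $\chi_\sigma+\chi_{\sigma'}=1$. So $E_\sigma$ and $E_{\sigma'}$ are complementary projections, and they decompose $T$ by Theorem~\ref{poly}(i). In particular $\Sigma=\Sigma(T_\sigma)\cup\Sigma(T_{\sigma'})$. If $\infty\notin\sigma$, then $\chi_\sigma$ vanishes near $\infty$, so $V_\sigma\subset\dom(T^\infty)$ by Theorem~\ref{poly}(ii). The closed operator $T_\sigma$ is then bounded, that is, $\infty\notin\Sigma(T_\sigma)$.

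Write $\sigma=[\tau]$ with $\tau$ symmetric, and let $z\in\sigma(T)\setminus\tau$. Since $\chi_\sigma(z)=0$, Lemma~\ref{remainder} and \eqref{inside} give $-E_\sigma=(z-T)H(z)$ on $X$ and $-E_\sigma=H(z)(z-T)$ on $\dom(T)$. Hence $-E_\sigma H(z)$ inverts $z-T_\sigma$ on $E_\sigma X$. Altogether $\Sigma(T_\sigma)\subset\tau$, and likewise $\Sigma(T_{\sigma'})\subset\Sigma\setminus\tau$. These two sets cover $\Sigma$, so both inclusions are equalities. The first assertion of Lemma~\ref{resolvent} uses no left multiplication, so it applies on $V_\sigma$ and gives $\sigma_{SX}(T_\sigma)=\sigma$.

Finally, for $s\in\sigma\cap\F_0$ we have $\Q_s(T)=\Q_s(T_\sigma)\oplus\Q_s(T_{\sigma'})$, and the second summand is bijective. So $\Q_s(T)$ is injective, or has dense range, exactly when $\Q_s(T_\sigma)$ has the same property.
\end{proof}

\begin{remark}
Formula \eqref{components} also accounts for the disagreement of the left and right calculi observed in \cite{G}. For $a\in\F$, the function $\chi_\sigma a=a\chi_\sigma$ is both left and right slice hyperholomorphic. The left calculus assigns $E_\sigma a$ to it and the right calculus $aE_\sigma$. They agree exactly when $E_\sigma$ commutes with $a$, which can fail already on $\HH^2$ \cite[Example~6.8]{G}.
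\end{remark}

\end{document}
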